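\documentclass[12pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,mathrsfs,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\qq}{\sim_{\QQ}}
\newcommand{\qQ}{\operatorname{q}_{\QQ}}
\newcommand{\p}{\operatorname{p}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Sing}{\operatorname{Sing}}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
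\newtheorem{setup}[subsection]{Set-up}
\newtheorem{example}[subsection]{Example}
\renewcommand{\theenumi}{\rm(\roman{enumi})}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\begin{document}
\title{A rationality criterion for Fano threefolds\\ of large Fano index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which terminal weak Fano threefolds of Fano index $\ge 6$ are rational. We do the same in index $5$ when twice the fundamental divisor moves.
\end{abstract}

\maketitle

\section{Introduction}
We work over $\CC$. By a \emph{weak Fano threefold} we mean a projective threefold $X$ with terminal singularities such that $-K_X$ is nef and big. If, in addition, $X$ is $\QQ$-factorial and has Picard number one, it is called a \emph{$\QQ$-Fano threefold}. Let $\qQ(X)$ be the largest integer $q$ such that $-K_X\qq qA_X$ for some Weil divisor $A_X$, and put
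\[
\p_n(X):=\max\{h^0(X,\OOO_X(D))\mid D\qq nA_X\}.
\]
In the rationality problem for threefolds with large $\qQ(X)$, a distinguished role is played by the weighted hypersurfaces
\[
X_{10}\subset\PP(1,2,3,4,5),\qquad X_{14}\subset\PP(2,3,4,5,7).
\]
Their general members are $\QQ$-Fano threefolds of index $5$ and $7$, respectively, and the very general ones are not stably rational \cite{Okada}. Our starting point is the following result of Prokhorov, which continues \cite{P0} and \cite{P1}. Here $\B(X)$ is the list of indices in the basket of $X$.

\begin{theorem}[{\cite[Theorems 1.1, 1.5, 9.4 and \S8]{P2}}]
\label{thm:P}
Let $X$ be a $\QQ$-Fano threefold.
\begin{enumerate}
\item
If $\qQ(X)\ge 6$ and $X$ is not rational, then $\qQ(X)=7$, the variety $X$ is birational to some $X_{10}$, and $\B(X)$ is $(2^3,3,4,5)$, $(3,8,9)$, or $(2^3,5,8)$. In the first case $X\simeq X_{14}$.
\item
If $\qQ(X)=5$, $\p_2(X)\ge2$, and $X$ is not rational, then $X\simeq X_{10}$.
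\item
Suppose that $X=X_{10}$, that its non-Gorenstein points are cyclic quotients, and that it has at most two further singular points, each a node or a cusp. Then $X$ is not rational.
\end{enumerate}
\end{theorem}

We replace these conditions by one that is necessary and sufficient, and we drop the assumptions on $\QQ$-factoriality and on the Picard number.

\begin{definition}
A threefold singularity is \emph{mild} if it is analytically isomorphic to one of
\begin{align*}
&\{xy+z^2+u^n=0\},&& n\ge2 &&(\text{type }\mathrm{cA}_1),\\
&\{xy+z^r+u^n=0\}/\mumu_r(a,-a,1,0),&& n\ge 1,\ r\ge2,\ \gcd(a,r)=1&&(\text{moderate \cite{Kawamata}}).
\end{align*}
Terminal cyclic quotients are the moderate points with $n=1$. A singularity is \emph{special} if it has the form
\[
\{u^2-v^2=\phi(x,y)\}/\mumu_2,\qquad (u,v,x,y)\longmapsto(u,-v,-x,-y),
\]
where $\phi$ is even and the curve $\phi=0$ has at the origin a point of type $\mathrm A_3$, a point of type $\mathrm A_5$, or an ordinary quadruple point. Mild and special points are terminal \cite{Reid}.
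\end{definition}

\begin{theorem}
\label{thm:main}
Let $X$ be a weak Fano threefold.
\begin{enumerate}
\item
\label{main:7}
Assume that $\qQ(X)\ge6$. Then $X$ is nonrational if and only if it is a $\QQ$-Fano hypersurface $X_{14}\subset\PP(2,3,4,5,7)$ all of whose singularities are mild.
\item
\label{main:5}
Assume that $\qQ(X)=5$ and $\p_2(X)\ge2$. Then $X$ is nonrational if and only if it is a $\QQ$-Fano hypersurface $X_{10}\subset\PP(1,2,3,4,5)$ such that either
\begin{itemize}
\item[\rm(a)] all its singularities are mild, or
\item[\rm(b)] $\Sing(X)$ consists of two cyclic quotient points, of indices $3$ and $4$, and one special point.
\end{itemize}
In the case {\rm(b)} the variety $X$ is birational to a smooth cubic threefold, and every smooth cubic threefold occurs in this way.
\end{enumerate}
\end{theorem}

Each of the alternative hypotheses in \cite[Theorem 1.5(iii)]{P2} implies $\p_2(X)\ge 2$ (see the proof of \cite[Theorem 6.5]{P2}). So Theorem~\ref{thm:main} decides rationality for all varieties considered in that theorem. Threefolds of index $5$ with $\p_2(X)\le1$ are not treated here. We also show that a rationally connected $X_{10}$ or $X_{14}$ which is not a $\QQ$-Fano threefold is rational, however bad its singularities are (Theorems~\ref{thm:10} and~\ref{thm:14}). Moreover, both families contain $\QQ$-Fano threefolds that are stably rational but not rational (Example~\ref{ex:stable}).

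We use the conic bundle over $\PP(1,2,3)$ and the map $X_{14}\dashrightarrow X_{10}$ of \cite{P2}. The relevance of moderate points was observed in \cite{P6} for sextics in $\PP(1,1,2,2,3)$. Both papers obtain nonrationality from Prym varieties. This cannot work for a quasi-smooth $X_{14}$, whose intermediate Jacobian has dimension $3$. We apply instead the recent proof of Shokurov's conjecture on conic bundles by Cavenaghi, Katzarkov, Pomerleano, and Zhang \cite{CKPZ}. Their theorem is used only to show that $\QQ$-Fano hypersurfaces with mild singularities are nonrational.

The paper is organized as follows. Section~\ref{sect:pre} collects known facts. In Section~\ref{sect:cb} we solve the rationality problem for a class of conic bundles in terms of the discriminant. In Sections~\ref{sect:10} and~\ref{sect:14} the answer is translated into conditions on the singularities of $X_{10}$ and $X_{14}$. Section~\ref{sect:7} excludes the baskets $(3,8,9)$ and $(2^3,5,8)$, and Section~\ref{sect:weak} reduces Theorem~\ref{thm:main} to the $\QQ$-Fano case. Section~\ref{sect:ex} contains examples.

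\section{Preliminaries}
\label{sect:pre}

\subsection{Notation}
The subscript of a homogeneous coordinate is its weight, and $P_r$ is the vertex corresponding to the coordinate of weight $r$. The discrepancy of a divisorial valuation $\nu$ is denoted by $a(\nu,X)$ or $a(\nu,X,D)$. A variety is called rationally connected if its smooth projective model is. The zero quadratic form counts as a square.

\subsection{Singularities}
\label{sing}
We use three local tests.

(S1) An isolated hypersurface singularity is of type $\mathrm{cA}_1$ if and only if its Hessian has rank $\ge3$.

(S2) Let $\mumu_2$ act on $\CC\times\CC^3$ by $(u,\xi)\mapsto(u,-\xi)$, and let $\phi$ be an invariant function with $\phi(0,0)=0$ and $\phi(u,0)\not\equiv0$. Then $\{\phi=0\}/\mumu_2$ is moderate if and only if $\phi$ has a linear term or the quadratic part of $\phi(0,\xi)$ is nondegenerate.

Both statements follow from the (equivariant) Morse lemma with parameters.

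(S3) Let $X=X_{10}$ or $X_{14}$, and suppose that $P_r$, where $r\ge3$, is a smooth, mild, or special point of $X$. Then $X$ is quasi-smooth at $P_r$.

Indeed, $K_X$ is a multiple of $\OOO(1)$ and generates the group of local $\QQ$-Cartier classes \cite[Lemma 2.2.3]{P2}. Hence the hypersurface in the orbifold chart at $P_r$ is the index-one cover. If it were singular, then $\mumu_r$ would fix a nonzero vector in its tangent space $\CC^4$. But no other weight is divisible by $r$.

\begin{theorem}[{\cite[Theorem 4.1]{CKPZ}}]
\label{thm:CKPZ}
Let $Y\to S$ be a standard conic bundle over a smooth projective rational surface, with discriminant curve $\Delta$. If $|2K_S+\Delta|\neq\varnothing$, then $Y$ is not rational.
\end{theorem}

As in \cite{AM} and \cite{CI}, we read off $\Delta$ from the ramification of a Brauer class. Let $\Bbbk=\CC(t,y)$, and let $\alpha=(f,g)\in\operatorname{Br}(\Bbbk)$ be the class of the conic $u^2-fv^2=g$. Its residue at a divisorial valuation $\nu$ is the class of $f^{\nu(g)}/g^{\nu(f)}$ in the residue field modulo squares. Given a nonzero rational bicanonical form $\omega$, we call $\nu$ \emph{good} if either $\nu(\omega)\ge0$, or $\nu(\omega)=-1$ and the residue of $\alpha$ at $\nu$ is nontrivial.

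\begin{corollary}
\label{cor:good}
If all divisorial valuations of $\Bbbk$ are good for some $\omega$, then the threefold $u^2-fv^2=g$ is not rational.
\end{corollary}

\begin{proof}
By \cite{Sarkisov} our conic is the generic fiber of a standard conic bundle. Its discriminant $\Delta$ contains every curve along which $\alpha$ has nontrivial residue. Hence $\operatorname{div}(\omega)+\Delta\ge0$, and Theorem~\ref{thm:CKPZ} applies.
\end{proof}

\section{Conic bundles over $\PP(1,2,3)$}
\label{sect:cb}

\begin{setup}
\label{setup}
Let $S=\PP(1,2,3)$, with singular points $o_2=(0:1:0)$ and $o_3=(0:0:1)$. On $U=\{x_1\ne0\}$ we use the coordinates $t=x_2/x_1^2$ and $y=x_3/x_1^3$. A form and its restriction to a chart are denoted by the same letter. Let
\[
b=\beta_0x_1^6+\beta_1x_1^3x_3+\beta_2x_3^2,
\]
let $c(x_1,x_2,x_3)$ be a form of degree $10$, and let $\gamma$ be the coefficient of $x_1x_3^3$ in $c$. Put
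\begin{equation}
\label{eq:W}
W=\{x_5^2=x_2x_4^2+2bx_4+c\}\subset\PP(1,2,3,4,5),\qquad D=b^2-x_2c.
\end{equation}
On $W$ we have $(x_2x_4+b)^2-x_2x_5^2=D$. Thus $W$ is birational to
\begin{equation}
\label{eq:norm}
u^2-tv^2=D(t,y).
\end{equation}
The base change $t=s^2$ shows that $W$ is unirational.

The pair $(b,c)$ is \emph{admissible} if $(\beta_2,\gamma)\neq(0,0)$ and $D$ is square-free. An irreducible factor of $D$ other than $x_2$ is \emph{split} if it becomes reducible after the substitution $x_2=s^2$. A point $p\in S$ is \emph{bad} in the following three cases:
\begin{itemize}
\item $p\in U$, $t(p)\ne0$, and $\mult_pD\ge3$;
\item $p\in U$, $t(p)=0$, \ $b,c\in\mm_p^2$, and the quadratic part of $c$ at $p$ is a square;
\item $p=o_2$, and $D(x_1,1,x_3)$ has zero constant term and its quadratic part is a square.
\end{itemize}
If $p\in U$ and $t(p)=0$, then $\mult_pD\ge3$ is equivalent to $b,c\in\mm_p^2$, because $D(0,y)=b(y)^2$.
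\end{setup}

\begin{proposition}
\label{prop:rat}
If $(b,c)$ is not admissible, or $D$ has a split factor, or $U$ contains a bad point, then $W$ is rational.
\end{proposition}

\begin{proof}
The birational type of \eqref{eq:norm} does not change when $D$ is divided by a nonzero norm from $\CC(\sqrt t,y)$. If the right hand side is a nonzero polynomial of degree $\le2$ in $y$, we get a quadric surface over $\CC(t)$, which is rational by Tsen's theorem. If $D=0$, we can solve for $t$. This settles the case $\beta_2=\gamma=0$.

Otherwise the leading coefficient of $D$ with respect to $x_3$ is $\beta_2^2$ or $-\gamma x_1x_2$. Hence any multiple or split factor $D_1$ involves $x_3$. A split factor has the form $g(s)g(-s)$, so it is a norm of degree $\ge2$ in $y$. Dividing $D$ by $D_1^2$ or by $D_1$, respectively, we again get a quadric.

Let $p=(t_0,y_0)$ be bad. Substitute $y=y_0+\lambda(t-t_0)$. All monomials of $D(t,y)$ except $t^6$ have total degree $\le5$. Therefore
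\[
D=(t-t_0)^3(g_0+g_1t+g_2t^2+g_3t^3),\qquad g_i\in\CC[\lambda],\quad g_3\in\CC.
\]
If $t_0\ne0$, then $g_0=-t_0^{-3}b(y_0-\lambda t_0)^2$. If $t_0=0$, then $g_0=-c_2(1,\lambda)$, where $c_2$ is the quadratic part of $c$ at $p$. In both cases we can write $g_0=\rho^2$ and $g_3=-\sigma^2$ with $\rho\in\CC[\lambda]$, $\sigma\in\CC$. Since $t-t_0$ is a norm, $W$ is birational to
\[
u^2-tv^2=\rho^2+g_1t+g_2t^2-\sigma^2t^3.
\]
With $u=\rho+tu'$ and $v=\sigma t+v'$ this becomes $t(u'^2-2\sigma v'-g_2)=v'^2-2\rho u'+g_1$. Hence $\CC(W)=\CC(\lambda,u',v')$.
\end{proof}

In the rest of this section $(b,c)$ is admissible.

\begin{lemma}
\label{lem:infty}
Let $p\in\{x_1=0\}\setminus\{o_2,o_3\}$. Then $\mult_pD\le2$. If $o_2$ is bad, then $\mult_pD\le1$.
\end{lemma}

\begin{proof}
In the chart $x_2=1$ we have
\[
D|_{x_1=0}=\beta_2^2x_3^4+d_2x_3^2+d_0,\qquad (\partial D/\partial x_1)|_{x_1=0}=-\gamma x_3^3+d_1x_3.
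\]
If the first polynomial is nonzero, then its nonzero roots are at most double, and they are simple when $d_0=0$. If it is zero, then $\gamma\ne0$ and the nonzero roots of the second polynomial are simple. If in this case $o_2$ is bad, then $d_2=0$ forces $d_1=0$, so there are no such roots.
\end{proof}

\begin{lemma}
\label{lem:local}
Let $p$ be a point on a smooth model of $\Bbbk$, with local ring $(\OOO,\mm)$. Let $\tau\in\mm\setminus\mm^2$, let $e,f\in\OOO$, and suppose that $\operatorname{div}(\omega)=-\operatorname{div}(F)$ near $p$, where $F=e^2-\tau f$. Assume that either $\mult_pF\le2$, or $e,f\in\mm^2$ and the quadratic part $f_2$ of $f$ is nondegenerate. Then every divisorial valuation $\nu$ with center $p$ is good for $\omega$ and $\alpha=(\tau,F)$.
\end{lemma}

\begin{proof}
If $\mult_pF\le2$, then the boundary $\frac12\operatorname{div}(F)$ is canonical at $p$, so $\nu(\omega)\ge0$. In the second case we use induction on the number of point blowups needed to extract $\nu$.

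Let $E$ be the exceptional curve of the blowup of $p$. The form $\omega$ has order $2-3=-1$ along $E$. The residue of $\alpha$ is $f_2/\tau^2$, which is not a square. So $E$ is good.

Let $\nu$ have center $p'\in E$. The polar divisor of $\omega$ is the sum of $E$ and the proper transform of $F=0$. Its multiplicity at $p'$ is at most $2$ unless $p'$ is a multiple root of the cubic form $\tau f_2$. So we may assume that $\tau$ divides $f_2$ and that $p'$ is the direction $\tau=0$. Take local coordinates $\tau,\eta$ at $p$ and $\tau_1=\tau/\eta,\ \eta$ at $p'$. The polar divisor has the equation
\[
F'=F/\eta^2=e'^2-\tau'f',\qquad e'=e/\eta,\quad \tau'=f/\eta^2,\quad f'=\tau=\tau_1\eta .
\]
Here $e'\in\mm_{p'}$, and $\tau'\in\mm_{p'}\setminus\mm_{p'}^2$ because $f_2$ is nondegenerate. Since $\tau'f'=e'^2-F'$, the symbol $(\tau'f',F')$ is trivial. Hence $\alpha=(f',F')=(\tau',F')$. If $e'\notin\mm_{p'}^2$, then $\mult_{p'}F'=2$. Otherwise the induction hypothesis applies to $\tau',e',f'$.
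\end{proof}

\begin{proposition}
\label{prop:nonrat}
If there are no split factors and no bad points, then $W$ is not rational.
\end{proposition}

\begin{proof}
We apply Corollary~\ref{cor:good} to $\alpha=(t,D)$ and $\omega=(dt\wedge dy)^{\otimes2}/D(t,y)$. The divisor of $\omega$ on $S$ is $-D$. So for an exceptional valuation $\nu$ we have
\begin{equation}
\label{eq:discr}
\nu(\omega)=a(\nu,S)+a(\nu,S,D).
\end{equation}
We distinguish cases according to the center of $\nu$. Since $S$ is Du Val, we may assume that the center is contained in the curve $D$.

\emph{Components of $D$.} Along a component other than $x_1=0$ and $x_2=0$ the residue is $t$. It is not a square because the factor is not split. If $x_2\mid D$, then $b=0$ and $\alpha=(t,c)$. The residue along $x_2=0$ is then $c(0,y)$, a polynomial of degree exactly $3$. If $x_1\mid D$, the residue along $x_1=0$ is $t\,(x_1x_2/x_3)^2=x_2^3/x_3^2$, which is a coordinate on this line. So all components are good.

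\emph{Smooth points of $S$.} These are covered by Lemmas~\ref{lem:infty} and~\ref{lem:local}.

\emph{The points $o_2$ and $o_3$.} If $o_2\in D$, then the quadratic part $Q$ of $D(x_1,1,x_3)$ is nondegenerate. If $o_3\in D$, then $\beta_2=0$ and the quadratic part of $D(x_1,x_2,1)$ is $-\gamma x_1x_2\neq0$. In both cases $D$ has a node in the orbifold chart, so $(S,D)$ is log canonical at our point. By \eqref{eq:discr} we have $\nu(\omega)\ge-1$, and only the valuations with $a(\nu,S)=0$ need to be checked. Since $x_1^{12}$ is the square of an invariant function in either chart, we may compute $\alpha=(t,D)$ with the equation of $D$ in that chart.

Over $o_2$ there is one such valuation, with weights $\frac12(1,1)$. It has $\nu(t)=-1$ and $\nu(D)=1$. The residue is $Q(x_1,x_3)/x_1^2$, which is not a square.

Over $o_3$ there are two, with weights $\frac13(1,2)$ and $\frac13(2,1)$ for $(x_1,x_2)$. Both have $\nu(D)=1$. For the first one $\nu(t)=0$, the residue field is $\CC(t)$, and the residue is $t$. For the second one $\nu(t)=-1$, the residue field is $\CC(\theta)$ with $\theta=x_2^2/x_1$, and the initial form of $D$ is $-x_2(\gamma x_1+\gamma'x_2^2)$ for some $\gamma'\in\CC$. The residue is $\theta(\gamma+\gamma'\theta)$, which is not a square because $\gamma\ne0$.
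\end{proof}

\begin{proposition}
\label{prop:cubic}
Let $o_2$ be bad. Then $W$ is birational to a cubic $V\subset\PP^4$, and the following are equivalent:
\begin{enumerate}
\item $W$ is not rational;
\item $V$ is smooth;
\item $W\cap\{x_1\neq0\}$ is smooth, and the curve $D(x_1,1,x_3)=0$ has at the origin a point of type $\mathrm A_3$ or $\mathrm A_5$, or an ordinary quadruple point.
\end{enumerate}
\end{proposition}

\begin{proof}
In the chart $x_2=1$ the function $b^2$ has order $\ge4$. So $c$ has no constant term there, and its quadratic part is $\ell(x_1,x_3)^2$ for a linear form $\ell$. On $U$ this means that $c=t^2\ell(t,y)^2+\bar c(t,y,1)$, where $\bar c(t,y,z)$ is an ordinary cubic form. Put $\bar b=\beta_0z^2+\beta_1yz+\beta_2y^2$. The substitution $x_4=w$, $x_5=v+t\ell$ identifies $W\cap\{x_1\ne0\}$ with the part $z\ne0$ of the cubic
\begin{equation}
\label{eq:V}
V:\quad zv^2+2t\ell(t,y)v=tw^2+2\bar b(y,z)w+\bar c(t,y,z).
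\end{equation}
A smooth cubic is not rational \cite{CG}. If $V$ is singular, then it either has a double point or is a cone over a surface. That surface is rational because $W$ is unirational. In both cases $V$ is rational. Thus (i) and (ii) are equivalent, and it remains to find the singular points of $V$ with $z=0$.

The plane $z=t=0$ cuts out on $V$ the curve $y^2(2\beta_2w+\gamma y)=0$, which is smooth where $y\ne0$. Along the line $z=t=y=0$ the derivatives of the equation with respect to $z$ and $t$ are $v^2$ and $-w^2$. So $V$ has no singular points in this plane.

Now put $t=1$ and $h(y,z)=\bar b(y,z)^2-\bar c(1,y,z)$. The equation of $V$ becomes $(w+\bar b)^2=zv^2+2\ell v+h$. Its singular points with $z=0$ correspond to the solutions of
\begin{equation}
\label{eq:singV}
\ell(1,y)=0,\quad h(y,0)=0,\quad 2\ell_yv+h_y(y,0)=0,\quad v^2+h_z(y,0)=0.
\end{equation}
On the other hand,
\[
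D(x_1,1,x_3)=-\ell(x_1,x_3)^2+x_1^4\,h(x_3/x_1,\,x_1^2).
\]
The quartic part $x_1^4h(x_3/x_1,0)=\beta_2^2x_3^4-\gamma x_1x_3^3+\cdots$ is not divisible by $x_1^2$.

Suppose that $\ell=0$. Then \eqref{eq:singV} has no solutions exactly when $h(y,0)$ has no multiple roots, that is, when $D$ has an ordinary quadruple point.

Suppose that $\ell$ is a nonzero multiple of $t$. Then \eqref{eq:singV} has no solutions, and $D$ is of type $\mathrm A_3$ if $\beta_2\ne0$ and of type $\mathrm A_5$ if $\beta_2=0$.

Finally, let $\ell(1,y)=\kappa(y-y_0)$ with $\kappa\neq0$. Evaluate $h,h_y,h_z$ at $(y_0,0)$ and put $\xi=x_3-y_0x_1$. Then
\[
D=-\kappa^2\xi^2+h\,x_1^4+h_y\,x_1^3\xi+h_z\,x_1^6+\cdots,
\]
where the remaining monomials are $x_1^{4-i+2j}\xi^i$ with $i\le 4$ and $i+j\ge2$. So $D$ is of type $\mathrm A_3$ if $h\ne0$, of type $\mathrm A_5$ if $h=0$ and $h_y^2+4\kappa^2h_z\ne0$, and of type $\mathrm A_n$ with $n>5$ otherwise. The system \eqref{eq:singV} is solvable precisely in the last case.
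\end{proof}

\section{Hypersurfaces of degree $10$}
\label{sect:10}

\begin{lemma}
\label{lem:singW}
Let $(b,c)$ be admissible. Then $W$ has isolated singularities, and $P_3$, $P_4$ are terminal cyclic quotients. The singular points of $W\setminus\{P_4\}$ lying over $p\in S$ are all mild if and only if $p$ is not bad. If $o_2$ is bad, then the only singular point with $x_1=0$ other than $P_3$ and $P_4$ is the origin of
\begin{equation}
\label{eq:chart2}
\{u^2-x_5^2=D(x_1,1,x_3)\}/\mumu_2,\qquad u=x_4+b.
\end{equation}
\end{lemma}

\begin{proof}
The point $P_4$ has type $\frac14(1,3,1)$. Over $o_3$, in the chart $x_3=1$, the derivatives of the right hand side of \eqref{eq:W} with respect to $x_4$ and $x_1$ are $2\beta_2$ and $\gamma$. So the only singular point there is $P_3$, of type $\frac13(1,2,2)$.

The chart $x_2\ne0$ is \eqref{eq:chart2}. If $o_2\notin D$, there are two points of type $\frac12(1,1,1)$ over $o_2$. The other assertions in this chart follow from (S1), (S2), and Lemma~\ref{lem:infty}.

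It remains to consider $p\in U$ with $t(p)=0$. The singular points over $p$ are given by
\[
x_5=b=c=0,\qquad x_4^2+c_t=0,\qquad 2b_yx_4+c_y=0.
\]
There are finitely many of them over the line $t=0$, since $b(y)$ and $c(0,y)$ are not both identically zero. At such a point the second derivatives of $tx_4^2+2bx_4+c$ with respect to $(x_4,x_4)$, $(x_4,t)$, $(x_4,y)$ are $0$, $2x_4$, $2b_y$. Hence the Hessian of the equation of $W$ has rank $\ge3$ unless $x_4=b_y=0$. A singular point with $x_4=b_y=0$ exists exactly when $b,c\in\mm_p^2$. The quadratic part of its equation is $x_5^2-c_2$, where $c_2$ is the quadratic part of $c$. This has rank $\le2$ exactly when $p$ is bad.
\end{proof}

\begin{lemma}
\label{lem:Cl}
If $(b,c)$ is admissible, then $\rk\Cl(W)-1$ is the number of split factors of $D$.
\end{lemma}

\begin{proof}
Let $R$ be the homogeneous coordinate ring of $W$. It is normal and $\rk\Cl(R)=\rk\Cl(W)-1$. The element $x_2$ is prime in $R$, because $2bx_4+c(x_1,0,x_3)$ is not a square. Hence $\Cl(R)=\Cl(R[x_2^{-1}])$.

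The \'etale double cover $x_2=s^2$ of $\operatorname{Spec}R[x_2^{-1}]$ is given by
\[
u_+u_-=D(x_1,s^2,x_3),\quad s\ne0,\qquad\text{where } u_\pm=x_2x_4+b\pm sx_5 .
\]
Its class group is generated by the divisors $\Pi_g=\{u_+=g=0\}$, where $g\neq s$ runs over the irreducible factors of $D(x_1,s^2,x_3)$. The only relation is $\sum\Pi_g=0$. The covering involution sends the class of $\Pi_{g(s)}$ to that of $-\Pi_{g(-s)}$. So the rank of the invariant part is the number of pairs of factors interchanged by $s\mapsto-s$.
\end{proof}

\begin{theorem}
\label{thm:10}
An irreducible rationally connected hypersurface $X=X_{10}$ is nonrational if and only if it is a $\QQ$-Fano threefold satisfying {\rm(a)} or {\rm(b)} of Theorem~\ref{thm:main}. In the case {\rm(b)} it is birational to a smooth cubic.
\end{theorem}

\begin{proof}
First we show that under either condition $X=W$ for an admissible pair. The equation can be brought to the form \eqref{eq:W} as soon as it contains $x_5^2$ and $x_2x_4^2$.

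Let $X$ be nonrational. Its equation cannot have degree $\le1$ in any variable, for then $X$ would be birational to a weighted projective space or be a cone over a rational surface. So it contains $x_5^2$, and we complete the square. If $x_2x_4^2$ is absent, then a substitution $x_5\mapsto x_5+\lambda x_1x_4$ lowers the degree in $x_4$ to at most $1$, which is impossible. So $X=W$, and the pair is admissible by Proposition~\ref{prop:rat}.

Let $X$ satisfy (a) or (b). By (S3), applied to $P_5$, $P_4$, and $P_3$, we have $X=W$ with $(\beta_2,\gamma)\ne(0,0)$. A multiple factor of $D$ would involve $x_3$ and would give a curve of singular points on $X$. So the pair is admissible again.

Now let $W$ be nonrational. By Proposition~\ref{prop:rat} and Lemma~\ref{lem:Cl} we have $\rk\Cl(W)=1$, and $U$ has no bad points. If $o_2$ is not bad, then (a) holds by Lemma~\ref{lem:singW}. If $o_2$ is bad, then (b) holds by the same lemma and Proposition~\ref{prop:cubic}. In particular, $W$ is terminal. Since $-K_W=\OOO(5)$, it is a $\QQ$-Fano threefold.

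Conversely, let $W$ be a $\QQ$-Fano threefold. By Lemma~\ref{lem:Cl} there are no split factors. In the case (a) there are no bad points, and Proposition~\ref{prop:nonrat} applies. In the case (b) the special point has index $2$ and is not mild by (S2). Hence $o_2$ is bad and the special point is \eqref{eq:chart2}. By the splitting lemma its index-one cover determines the singularity of the curve $D(x_1,1,x_3)=0$. So Proposition~\ref{prop:cubic} applies.
\end{proof}

\begin{proposition}
\label{prop:allcubics}
Every smooth cubic threefold $V$ is birational to a $\QQ$-Fano hypersurface $X_{10}$ satisfying {\rm(b)}.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the space of cubic forms in $v,w,y,t,z$ that do not contain the ten monomials
\[
v^3,\ v^2w,\ v^2y,\ v^2t,\quad vw^2,\ vwy,\ w^3,\quad w^2y,\ vwt,\ vy^2 .
\]
It is stable under the Borel subgroup of substitutions that rescale each variable and add to it a combination of the later ones. Hence $\mathrm{GL}_5\cdot\Lambda$ is closed. We check that the action map $\mathrm{GL}_5\times\Lambda\to\operatorname{Sym}^3\CC^5$ has surjective differential at $(1,F)$, where $F=zv^2+tw^2+wy^2+vyt$. The multiples of $F_z=v^2$ give the first four monomials. Modulo these, $vF_t$, $vF_y$, $wF_t$ span the next three. The forms
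\[
yF_t=w^2y+vy^2,\qquad wF_y=2w^2y+vwt,\qquad vF_w=2vwt+vy^2
\]
span the last three. So every cubic form lies in $\mathrm{GL}_5\cdot\Lambda$.

Thus $V$ has an equation
\[
zQ_0(v,w)+\kappa tw^2+vQ_1(t,y,z)+wQ_2(t,y,z)+C_3(t,y,z)=0,
\]
where the $Q_i$ are quadratic forms and $Q_1$ does not contain $y^2$. Since $V$ is smooth along the line $y=t=z=0$, the form $Q_0$ contains $v^2$, and $\kappa\neq0$. Substitutions $v\mapsto v+\lambda w$ and $t\mapsto t+\lambda' z$ make $Q_0$ a multiple of $v^2$. Adding linear forms in $t,y,z$ to $v$ and $w$, we remove $z$ from $Q_1$ and $t$ from $Q_2$. After rescaling we obtain \eqref{eq:V}. So $V$ is birational to a hypersurface $W$ for which $o_2$ is bad. As $W$ is nonrational, it satisfies (b) by Theorem~\ref{thm:10} and Lemma~\ref{lem:singW}.
\end{proof}

\section{Hypersurfaces of degree $14$}
\label{sect:14}
Let $B=\beta_1x_1^3+\beta_2x_3$, and let $C(x_1,x_2,x_3)$ be a form of degree $7$. Consider
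\begin{equation}
\label{eq:X}
X=\bigl\{z_7^2=z_4z_5^2+2z_3z_5B(z_2,z_3^2)+C(z_2,z_4,z_3^2)\bigr\}\subset\PP(2,3,4,5,7).
\end{equation}
Let $W$ be given by \eqref{eq:W} with $b=x_3B$ and $c=x_3C$. Then $D=x_3G$, where $G=x_3B^2-x_2C$. The formula
\[
(x_1:\dots:x_5)=(z_2:z_4:z_3^2:z_3z_5:z_3z_7)
\]
defines an isomorphism
\begin{equation}
\label{eq:iso}
X\cap\{z_3\ne0\}\simeq W\cap\{x_3\neq0\},
\end{equation}
as one sees by setting $z_3=x_3=1$.

\begin{lemma}
\label{lem:singX}
Let $(b,c)$ be admissible. Then $X$ has isolated singularities and $\rk\Cl(X)=\rk\Cl(W)$. All singularities of $X$ are mild if and only if $S$ has no bad points.
\end{lemma}

\begin{proof}
By \eqref{eq:iso} and Lemma~\ref{lem:singW} we only have to compare the points of $X$ with $z_3=0$ and the points of $S$ with $x_3=0$. The point $P_5$ has type $\frac15(2,3,2)$.

Consider the points with $z_2=z_3=0$, $z_4=1$. They lie over $o_2$. Let $\kappa$ and $\kappa'$ be the coefficients of $x_1x_2^3$ and $x_2^2x_3$ in $C$. The quadratic part of $D$ at $o_2$ is $-x_3(\kappa x_1+\kappa'x_3)$, so $o_2$ is bad exactly when $\kappa=0$. If $\kappa\ne0$, then $X$ is quasi-smooth at all our points, and the only singular one is $P_4$, of type $\frac14(3,1,3)$. If $\kappa=0$, then $P_4$ is a singular point that is not mild, by (S3).

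Now let $z_2=1$ and $z_4=t$. This chart is the quotient of the hypersurface
\[
\phi:=tz_5^2+2z_3z_5(\beta_1+\beta_2z_3^2)+C(t,z_3^2)-z_7^2=0
\]
by the sign change of $z_3,z_5,z_7$. Here $C(t,0)\not\equiv0$ because $D$ is square-free.

A singular point of $\phi=0$ with $z_3=0$ that is not fixed satisfies $z_7=t=0$ and $z_5^2=-C_t\ne0$. There are at most two such points. The Hessian with respect to $t,z_5,z_7$ is nondegenerate there, so they are of type $\mathrm{cA}_1$.

The fixed points correspond to the finitely many $p=(t_0,0)$ with $C(p)=0$. By (S2) such a point fails to be moderate exactly when
\[
C(p)=C_t(p)=0,\qquad \beta_1^2=t_0C_y(p).
\]
For $t_0\neq0$ these equations say that $G$ is singular at $p$, that is, $\mult_pD\ge3$. For $t_0=0$ they say that $yB,\,yC\in\mm_p^2$ and that $y(C_tt+C_yy)$ is a square. In both cases they say that $p$ is bad.

Finally, the complements of the two open sets in \eqref{eq:iso} are irreducible ample divisors. This gives the equality of ranks.
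\end{proof}

\begin{theorem}
\label{thm:14}
An irreducible rationally connected hypersurface $X=X_{14}$ is nonrational if and only if it is a $\QQ$-Fano threefold with only mild singularities.
\end{theorem}

\begin{proof}
Under either condition the equation contains $z_7^2$ and $z_4z_5^2$. For mild singularities this is (S3) at $P_7$ and $P_5$. For nonrational $X$ we argue as in Theorem~\ref{thm:10}, with the substitution $z_7\mapsto z_7+\lambda z_2z_5$. Completing the square and using substitutions $z_4\mapsto z_4+\lambda z_2^2$, $z_5\mapsto z_5+\lambda' z_2z_3$, we bring the equation to the form \eqref{eq:X}.

Let $X$ be nonrational. By Proposition~\ref{prop:rat} the pair $(b,c)$ is admissible, no factor is split, and $U$ has no bad points. Suppose that $o_2$ is bad. In \eqref{eq:V} the forms $\ell$, $\bar b$, $\bar c$ are then divisible by $y$. So $V$ is given by $zv^2-tw^2=yQ$ with a quadratic form $Q$. It is singular at the points $v=w=y=Q=0$, contrary to Proposition~\ref{prop:cubic}. Hence there are no bad points at all. By Lemmas~\ref{lem:singX} and~\ref{lem:Cl} the singularities of $X$ are mild and $\rk\Cl(X)=1$. Since $-K_X=\OOO(7)$, it is a $\QQ$-Fano threefold.

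Conversely, let $X$ be a $\QQ$-Fano threefold with mild singularities. By (S3) at $P_3$ we have $(\beta_2,\gamma)\ne(0,0)$. If $x_3^2\mid D$, then $X$ is singular along the line $z_3=z_5=z_7=0$. Any other multiple factor of $D$ gives a curve of singular points in \eqref{eq:iso}. So $(b,c)$ is admissible. By Lemmas~\ref{lem:singX} and~\ref{lem:Cl} there are no bad points and no split factors, and Proposition~\ref{prop:nonrat} applies.
\end{proof}

\section{$\QQ$-Fano threefolds of index $7$}
\label{sect:7}

\begin{proposition}
\label{prop:two}
A $\QQ$-Fano threefold $X$ with $\qQ(X)=7$ and $\B(X)=(3,8,9)$ or $(2^3,5,8)$ is rational.
\end{proposition}

\begin{proof}
Suppose that $X$ is not rational. Put $j=5$ for the first basket and $j=4$ for the second. By \cite[Table 1]{P2} the group $\Cl(X)$ is generated by $A_X$, the system $|3A_X|$ consists of one prime divisor $M$, the system $|jA_X|$ is a pencil without fixed components, and $|(j-3)A_X|=\varnothing$.

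By \cite[Propositions 8.3.1 and 8.4.1]{P2} there is a Sarkisov link from $X$ to a hypersurface $\hat X=X_{10}$.\footnote{The proof of \cite[Proposition 8.3.1]{P2} excludes a target of index $3$ by means of \cite[Corollary 5.5.1]{P2}, which allows one exception, with basket $(3^4,5,6)$. This exception does not arise. The target would carry a pencil of degree $\le2$, whereas $\p_1=\p_2=1$ for this type by \cite[Proposition 3.2]{P1}.}
It is computed in their proofs that $M$ is not contracted, that its transform $\hat M$ lies in $|A_{\hat X}|$, and that the transform of $|jA_X|$ is a pencil in $|(j-2)A_{\hat X}|$. In the notation used there, $s_3=1$ and $s_j=j-2$.

Thus $\hat M=\{x_1=0\}$. The forms of degree $j-2$ on $\hat X$ are spanned by $x_1^3,x_1x_2,x_3$ or by $x_1^2,x_2$, respectively. Those divisible by $x_1$ form a hyperplane. So some member of the transformed pencil contains $\hat M$. The link is an isomorphism at the generic point of $M$, hence some member of $|jA_X|$ contains $M$. Then $|(j-3)A_X|\ne\varnothing$, a contradiction.
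\end{proof}

\begin{corollary}
\label{cor:QFano}
Theorem~\ref{thm:main} holds for $\QQ$-Fano threefolds.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:P}(i),(ii) and Proposition~\ref{prop:two} with Theorems~\ref{thm:10} and~\ref{thm:14} and Proposition~\ref{prop:allcubics}.
\end{proof}

\section{Weak Fano threefolds}
\label{sect:weak}
The following proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
\label{prop:weak}
Let $X$ be a nonrational weak Fano threefold such that either $\qQ(X)\ge6$, or $\qQ(X)=5$ and $\p_2(X)\ge2$. Then $X$ is a $\QQ$-Fano threefold.
\end{proposition}

The proof occupies the rest of the section. Put $q=\qQ(X)$ and $A=A_X$. We replace $X$ by a small $\QQ$-factorialization, assume that its Picard number is greater than $1$, and derive a contradiction.

\subsection{The minimal model program}
As in \cite[\S3]{P1}, we run the MMP $X\dashrightarrow X'$ and study its last step. The canonical class of $\PP^1$ or of a smooth del Pezzo surface is not divisible by $q$. So $X'$ is a nonrational $\QQ$-Fano threefold whose index is a multiple of $q$. Let $A'$ be the transform of $A$. Spaces of sections do not decrease under the MMP. Hence by Corollary~\ref{cor:QFano} either $q=7$ and $X'=X_{14}$ has mild singularities, or $q=5$ and $X'=X_{10}$ satisfies (a) or (b).

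The group $\Cl(X')$ is torsion free \cite[Proposition 5.6]{P2}, and the contracted divisors are numerically independent. So $\Cl(X)$ is torsion free, and we may take $K_X=-qA$. For a divisorial valuation $\nu$ put
\begin{equation}
\label{eq:delta}
\delta(\nu):=\nu(A')-\nu(A)=\tfrac1q\bigl(a(\nu,X')-a(\nu,X)\bigr)\ge0.
\end{equation}
A section of $kA$, regarded as a section of $kA'$, vanishes to order at least $k\delta(\nu)$ along $\nu$.

The last step of the MMP is a divisorial contraction $\psi:Y\to X'$. Let $E$ be its exceptional divisor. It is a divisor on $X$, so $a(E,X')=q\delta(E)>0$. We claim that
\begin{equation}
\label{eq:center}
\psi(E)\ \text{is not a moderate point.}
\end{equation}
Indeed, suppose that it is a moderate point of index $r$. Then $\delta(E)\in\frac1r\ZZ$, so $a(E,X')=k/r$ with $q\mid k$. On the other hand, $k$ divides the number of basket points of $X'$ at $\psi(E)$ (see \cite{Kawakita} and \cite[Lemma 2.2.4]{P2}). This number is at most $3$, since $\B(X')$ is $(2^3,3,4,5)$ or $(2^2,3,4)$. This proves \eqref{eq:center}.

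Let $\B(X)=(r_i)$ and $R=\operatorname{lcm}(r_i)$. The class $K_X=-qA$ generates the group of local $\QQ$-Cartier classes at every point. So $R$ is prime to $q$ and $RA$ is Cartier. Since the singularities are isolated, it follows that
\begin{equation}
\label{eq:int}
RA^3\in\ZZ,\qquad RA\cdot c_2(X)\in\ZZ.
\end{equation}
By \cite{Reid} and \cite{KMMT} we also have
\begin{equation}
\label{eq:c2}
qA\cdot c_2(X)=24-\sum(r_i-1/r_i)\ge0.
\end{equation}

\subsection{The case $q=7$}
The transform of $A$ on $Y$ is $\psi^*A'-\delta(E)E$, and $\psi^*A'-\epsilon E$ is ample for small $\epsilon>0$. Comparing volumes, we get
\[
0<A^3\le(\psi^*A'-\epsilon E)^3<A'^3=1/60.
\]
Hence $R>60$ by \eqref{eq:int}.

Take a common log resolution $g:Z\to X$, $f:Z\to X'$, with $f$-exceptional divisors $E_i$. Put
\[
N:=K_Z+\lceil 8g^*A\rceil=\Bigl\lceil f^*A'+\sum\bigl(a(E_i,X')-8\delta(E_i)\bigr)E_i\Bigr\rceil .
\]
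Then $f_*\OOO_Z(N)$ is a subsheaf of $\OOO_{X'}(A')$, and the quotient $\mathscr Q$ is supported in dimension $\le1$. By the Kawamata--Viehweg theorem $H^1(Z,\OOO_Z(N))=0$, hence $H^1(X',f_*\OOO_Z(N))=0$. Since $|A'|=\varnothing$, we conclude that $H^0(X',\mathscr Q)=0$.

On the open set where $A'$ is Cartier, the support of $\mathscr Q$ is the union of the sets $f(E_i)$ such that
\begin{equation}
\label{eq:nonklt}
a(E_i,X')-8\delta(E_i)\le-1.
\end{equation}
By \eqref{eq:center} the center of $E$ meets this open set. So $\delta(E)$ is a positive integer and $E$ satisfies \eqref{eq:nonklt}. Thus $\mathscr Q\ne0$. As $\mathscr Q$ has no sections, its support contains a curve $\Gamma$. Then \eqref{eq:nonklt} holds for some $E_i$ with $f(E_i)=\Gamma$.

The variety $X'$ is smooth at the generic point of $\Gamma$. Let $\nu$ be the valuation of the blowup of $\Gamma$. The divisor $A$ is semiample. Take a general member of a base point free system $|nA|$, divide it by $n$, and let $H$ be its transform on $X'$. The orders of $H$ along $E_i$ and $\nu$ are $\delta(E_i)$ and $\delta(\nu)$. By \eqref{eq:nonklt} the pair $(X',8H)$ is not canonical at the generic point of $\Gamma$. Hence $8\delta(\nu)=8\mult_\Gamma H>1$. On the other hand, $7\delta(\nu)=1-a(\nu,X)\le1$ by \eqref{eq:delta}.

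Let $r$ be the index of $X$ at the generic point of the center of $\nu$. Then $\delta(\nu)=j/r$ with $j\in\ZZ$, and the above inequalities read $7j\le r<8j$. Here $7\nmid r$, and $r\le24$ by \eqref{eq:c2}. Therefore
\[
r\in\{15,\,22,\,23\}.
\]
If $r=22$ or $23$, then \eqref{eq:c2} leaves only the baskets $(22)$, $(2,22)$, and $(23)$, for which $R<60$. If $r=15$, then either all other indices are at most $6$, or the basket is $(9,15)$ or $(8,15)$. Only $(8,15)$ has $R>60$. For this basket $R=120$, and \eqref{eq:c2} gives $7RA\cdot c_2(X)=143$. This contradicts \eqref{eq:int}.

\subsection{The case $q=5$}
Put $h_k=h^0(X,kA)$. Since $h_2\ge2$, both $x_1^2$ and $x_2$ are sections of $2A$. Hence $x_1$ is a section of $A$. If $x_3$ were a section of $3A$, then $x_1,x_2,x_3$ would all vanish on $\psi(E)$. Then $\psi(E)=P_4$, contrary to \eqref{eq:center}. Thus $(h_1,h_2,h_3)=(1,2,2)$.

We recover the basket from these numbers in the manner of \cite{CC}. For $1\le k\le4$ the vanishing theorem gives $h_k=\chi(kA)-\chi(kA+K_X)$. By the orbifold Riemann--Roch formula \cite{Reid} and \eqref{eq:c2},
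\[
h_k=2+\frac{5k^2A^3}{2}-\sum\frac{\overline{km_i}\,(r_i-\overline{km_i})}{2r_i}.
\]
Here $m_i$ is an integer prime to $r_i$ with $0<m_i\le r_i/2$, and the bar denotes the residue modulo $r_i$. The equations for $k=1,2,3$ are equivalent to
\[
\sum m_i=4,\qquad 5A^3=2-\sum m_i^2/r_i,\qquad\sum\max(3m_i-r_i,0)=3.
\]
Subtracting the third from the first, we get $\sum\min(m_i,r_i-2m_i)=1$. So all pairs $(m_i,r_i)$ but one are equal to $(1,2)$. The remaining pair is $(2,5)$, $(3,7)$, $(4,9)$, or $(1,r)$ with $r\ge3$.

The pair $(2,5)$ is excluded because $5\nmid R$. By \eqref{eq:int} the numbers $5A^3$ and $5A\cdot c_2(X)$ are divisible by $5$ in the local ring $\ZZ_{(5)}$. For the pairs $(3,7)$ and $(4,9)$ we have $5A^3=3/14$ and $2/9$, which is impossible. In the last case $5A^3=1/2-1/r$, so $r\equiv2\pmod 5$. But then
\[
5A\cdot c_2(X)=39/2-r+1/r\equiv3\pmod5.
\]
This contradiction proves Proposition~\ref{prop:weak} and Theorem~\ref{thm:main}.\qed

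\section{Examples}
\label{sect:ex}
We keep the notation of Section~\ref{sect:14} and specify $X$ by $B$ and $G$, so that $C=(yB^2-G)/t$. In both examples $\beta_2=1$ and $G$ contains $t^4$, so $o_2$ is not bad. Moreover, $G$ is irreducible and has odd degree in $y$. Hence the pair $(b,c)$ is admissible and no factor of $D=x_3G$ is split.

\begin{example}
Let $B=y$ and $G=(y-t)^3+t(t-1)^3$. The only singular point of $G$ in $U$ is the ordinary triple point $(1,1)$. So $X$ is a $\QQ$-Fano threefold with one point of type $\mathrm{cA}_2$, and its other singularities are mild. It is rational.
\end{example}

\begin{example}
\label{ex:stable}
Let $B=y-3$, put $\eta=y+t-2$, and let
\[
G=(\eta+2)(\eta-1)^2-t^3(3\eta-2)=\eta^3-3(1+t^3)\eta+2(1+t^3).
\]
The only singular point of $G$ in $U$ is the double point $(t,y)=(0,3)$, so there are no bad points. Thus $X$ and $W$ are nonrational $\QQ$-Fano threefolds with mild singularities, of indices $7$ and $5$.

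The substitution $y=1/x$ turns \eqref{eq:norm} into $u^2-tv^2=P(x)$, where $P(x)=x^3G(t,1/x)$. This is an irreducible cubic over $\CC(t)$. Its discriminant $108\,t^3(1+t^3)^2$ equals $t$ modulo squares. By \cite[Th\'eor\`eme 1]{BCSS}, over a field of characteristic $\ne2$ the surface $u^2-av^2=P(x)$ is stably rational whenever $P$ is an irreducible separable cubic with discriminant $a$. Therefore $X$ and $W$ are stably rational.
\end{example}

\end{document}
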